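\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\adm}{\mathrm{Adm}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\indi}{\mathbf{1}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1 --}}

\begin{document}
\title{A short proof of convergence of the particle scheme\\
for extensive-rank HCIZ integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extensive-rank limit of Harish-Chandra--Itzykson--Zuber (HCIZ) integrals
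is described by Matytsin's variational problem. Maillard and Mourrat (2026)
proposed a particle discretization of this problem, and showed that it
converges for compactly supported boundary densities in $L^3$. We give a short
and self-contained proof of their theorem. In quantile coordinates, particles
are turned into a continuous trajectory by interpolation, and a continuous
trajectory is turned into particles by averaging. By Jensen's inequality,
neither operation multiplies the action by more than $1+O(1/N)$, where $N$ is
the number of particles. The argument needs no compactness, no mollification
of the density or of the velocity field, and no information on minimizers.
It also gives the error bound $O(\eps+N^{-1/2})$, where $\eps$ is the
regularization parameter of the scheme.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

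\subsection{Asymptotics of the HCIZ integral}

\subsubsection{Notation and definition}

\textbf{Notation --}
The distribution function of a probability measure $\mu$ on $\R$ is
$F(x)\coloneqq\mu((-\infty,x])$, and
$\Sigma(\mu)\coloneqq\iint\log|x-y|\,\rd\mu(x)\,\rd\mu(y)$.
The \emph{law} of a function on $(0,1)$ is the image of the Lebesgue measure
under this function. We write $\|\cdot\|$ for the norm of $L^2(0,1)$, and set
$\kappa\coloneqq\pi^2/3$.

\runin{Definition}
For $d\times d$ real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrices
$A$ and $B$, the normalized logarithm of the HCIZ integral~\cite{HC,IZ} is
\[
I_d^{(\beta)}(A,B)\coloneqq\frac{2}{\beta d^2}\log\int
\exp\Big\{\frac{\beta d}{2}\operatorname{Tr}[OAO^\dagger B]\Big\}\,\rd O,
\]
where $\rd O$ is the Haar probability measure on the orthogonal or unitary
group.

\subsubsection{Related literature}

\textbf{High-dimensional asymptotics --}
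When both matrices have rank proportional to $d$, the limit of $I_d^{(\beta)}$
was predicted by Matytsin~\cite{Mat} and established by Guionnet and
Zeitouni~\cite{GZ}. Guionnet~\cite{Gui} studied the minimizer of the resulting
variational problem. Few cases can be solved in closed form (see~\cite{BBMP}),
which led Maillard and Mourrat~\cite{MM} to design a numerical scheme and to
prove its convergence. Their paper also reviews the applications to random
matrices, disordered systems and statistics.

\runin{Particle methods in one dimension}
Quantile functions are a standard tool for discretizing one-dimensional
transport problems, see for instance Matthes and Osberger~\cite{MO}.
Di Francesco, Duisembay, Gomes and Ribeiro~\cite{DDGR} use them to derive,
formally, a nearest-neighbor particle action for mean-field planning problems,
of the same type as the one below. Di Marino, Portinale and Radici~\cite{DPR}
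prove the convergence of a particle approximation of transport distances with
nonlinear mobility, by compactness and regularization. Deng, Gangbo and
Wang~\cite{DGW} use cell averages of quantile functions to discretize implicit
steps of Wasserstein gradient flows.

\subsubsection{Matytsin's solution}

\begin{definition}[Admissible trajectories]\label{def:adm}
Let $\mu_0,\mu_1$ be probability measures on $\R$. A pair $(\rho,v)$ of
measurable real functions on $(0,1)\times\R$ belongs to $\adm(\mu_0,\mu_1)$ if:
\begin{enumerate}[nosep]
\item $\rho(t,\cdot)$ is a probability density for every $t\in(0,1)$;
\item $\rho v$ is integrable on $(0,1)\times\R$;
\item $\partial_t\rho+\partial_x(\rho v)=0$ in the sense of distributions;
\item $\rho(t,x)\,\rd x$ tends weakly to $\mu_0$ as $t\to0$, and to $\mu_1$ as
$t\to1$.
\end{enumerate}
\end{definition}

\noindent
Matytsin's action and its infimum are
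\begin{equation}\label{eq:def_J}
G(\rho,v)\coloneqq\frac12\int_0^1\int_\R\big(\rho v^2+\kappa\rho^3\big)
\,\rd x\,\rd t,
\qquad
J(\mu_0,\mu_1)\coloneqq\inf_{\adm(\mu_0,\mu_1)}G .
\end{equation}
Suppose that $A_d,B_d$ have uniformly bounded spectra, and that their empirical
eigenvalue distributions tend to $\mu_0,\mu_1$, with $\Sigma(\mu_0)$ and
$\Sigma(\mu_1)$ finite. Then~\cite{Mat,GZ,Gui}
\[
\lim_{d\to\infty}I_d^{(\beta)}(A_d,B_d)
=-\frac34+\frac12\sum_{j\in\{0,1\}}
\Big[\int x^2\,\rd\mu_j(x)-\Sigma(\mu_j)\Big]-J(\mu_0,\mu_1).
\]
This formula is the reason for computing $J$. It plays no role in our proof.

\subsection{Main results}

\subsubsection{The discretization scheme}

We recall the scheme of~\cite{MM}. Given atomless measures $\mu_0,\mu_1$ and an
integer $N$, fix $\xi_0,\xi_1\in\R^N$ such that
\begin{equation}\label{eq:def_xi}
\mu_j\big((-\infty,\xi_{j,i}]\big)=\frac{i}{N+1}
\qquad(j\in\{0,1\},\ 1\le i\le N).
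\end{equation}
If a support has gaps, eq.~\eqref{eq:def_xi} may have several solutions, and
any of them is allowed. The set $\adm_N(\mu_0,\mu_1)$ consists of the maps
$x:[0,1]\to\R^N$ such that:
\begin{enumerate}[nosep,label=\textbf{(H\arabic*)},leftmargin=*]
\item $x(0)=\xi_0$ and $x(1)=\xi_1$;
\item $x_1(t)\le\dots\le x_N(t)$ for every $t\in[0,1]$;
\item $x$ has a continuous derivative $\dot x$.
\end{enumerate}
For $\eps>0$, the discrete action is
\begin{equation}\label{eq:def_GN}
G_{N,\eps}(x)\coloneqq\frac1{2N}\int_0^1\bigg[\sum_{i=1}^N\dot x_i(t)^2
+\frac{\kappa}{(N+1)^2}\sum_{i=1}^{N-1}
\Big(x_{i+1}(t)-x_i(t)+\frac{\eps}{N+1}\Big)^{-2}\bigg]\rd t,
\end{equation}
and $J_{N,\eps}(\mu_0,\mu_1)$ is its infimum over $\adm_N(\mu_0,\mu_1)$.

\subsubsection{Validity of the discretization scheme}

Eq.~\eqref{eq:limit} below is the main theorem of~\cite{MM}. We obtain it,
under the same hypotheses, from a non-asymptotic estimate.

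\begin{theorem}[Convergence of the scheme]\label{thm:main}
Let $\mu_0,\mu_1$ be compactly supported probability measures with densities
$\rho_0,\rho_1\in L^3(\R)$. Let $D$ be the length of an interval containing
both supports, and let $M\coloneqq\max_j\int\rho_j^3$. There is a finite
constant $C$, depending only on $D$ and $M$, such that for all $N\ge2$ and
$\eps\in(0,1]$,
\begin{equation}\label{eq:rate}
\big|J_{N,\eps}(\mu_0,\mu_1)-J(\mu_0,\mu_1)\big|\le C\big(\eps+N^{-1/2}\big).
\end{equation}
In particular,
\begin{equation}\label{eq:limit}
\lim_{\eps\to0}\liminf_{N\to\infty}J_{N,\eps}(\mu_0,\mu_1)
=\lim_{\eps\to0}\limsup_{N\to\infty}J_{N,\eps}(\mu_0,\mu_1)
=J(\mu_0,\mu_1).
\end{equation}
\end{theorem}

\subsection{Discussion and consequences}

\textbf{What is simpler --}
Two observations replace most of the argument of~\cite[Section~3]{MM}.
\begin{itemize}[leftmargin=*]
\item The parameter $\eps$ amounts to moving the $i$-th particle by
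$\eps i/(N+1)$. Once the particles are spread out in this way, they can be
compared directly with $G$. In~\cite{MM} they are compared with an auxiliary
functional $G_\eps$, and $G$ is recovered by compactness and lower
semicontinuity.
\item A particle can be placed at the barycenter of a slice of mass
$1/(N+1)$, rather than at a quantile. Its velocity is then the mean of $v$ over
the slice, however rough $v$ is. In~\cite{MM} the particles follow the flow of
$v$. This calls for Guionnet's theorem on the existence and compact support of
a minimizer, then for lifting and mollifying the minimizer, and finally for an
error estimate along the regularized flow.
\end{itemize}

\runin{What is borrowed}
Three devices come from~\cite{MM}: the affine interpolation between particles,
the correction of the endpoints by short straight segments, and the bound on
the boundary spacings by $\int\rho_j^3$. A quantile formulation of $J$ is
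conjectured in~\cite[Section~3.4]{MM}. The convexity of $\int\rho^3$ in
quantile coordinates is the one-dimensional case of McCann's displacement
convexity~\cite{McC}. The link between the continuity equation and curves of
quantile functions is also classical, see~\cite[Chapter~8]{AGS}. We prove
directly all that we need from these sources, and use only textbook real
analysis.

\runin{Scope}
By eq.~\eqref{eq:rate}, the limits $N\to\infty$ and $\eps\to0$ can be taken in
any order or jointly. On the other hand, we use the $L^3$ hypothesis for both
inequalities, whereas~\cite{MM} needs it for only one of them. We do not
address whether it can be removed.

\subsection{Structure of the paper}

Section~\ref{subsec:prelim} contains two elementary lemmas. We bound $J$ from
above in Section~\ref{subsec:upper} and from below in
Section~\ref{subsec:lower}, and combine the two bounds in
Section~\ref{subsec:end}. Section~\ref{subsec:remark} improves the rate for a
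class of densities that includes the semicircle law.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We fix $\mu_0,\mu_1,N,\eps$ as in the theorem, drop the measures from the
notation $J$ and $J_{N,\eps}$, and set
\[
h\coloneqq\frac1{N+1},\qquad
\lambda\coloneqq\Big(\frac{N+1}{N-1}\Big)^3=1+O(1/N).
\]

\subsection{Preliminary results}\label{subsec:prelim}

\textbf{Two convex energies --}
Let $\cK$ be the cone of nondecreasing functions $X:(0,1)\to\R$. Such a
function has a derivative $X'$ almost everywhere, and
$\int_a^bX'\le X(b)-X(a)$. Let $\cK_N$ be the cone of nondecreasing vectors of
$\R^N$, and let $\|x\|_N^2\coloneqq\frac1N\sum_ix_i^2$. With the convention
$0^{-2}=+\infty$, we define on these cones
\[
U(X)\coloneqq\int_0^1X'(\omega)^{-2}\,\rd\omega,
\qquad
U_N(x)\coloneqq\frac1N\sum_{i=1}^{N-1}
\Big(\frac{x_{i+1}-x_i}{h}+\eps\Big)^{-2}.
\]
Both functions are convex, because $z\mapsto z^{-2}$ is convex on $[0,\infty)$.
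A \emph{path} in either cone is a family of its elements of the form
$Y(t)=Y(0)+\int_0^t\dot Y(s)\,\rd s$, $t\in[0,1]$, where the identity holds at
each $\omega$ (or each $i$) and $\dot Y$ is square-integrable. The action of a
path in $\cK$, respectively $\cK_N$, is
\[
\mathcal A(Y)\coloneqq\frac12\int_0^1
\Big(\|\dot Y\|^2+\kappa\,U(Y)\Big)\rd t,
\qquad
\mathcal A_N(Y)\coloneqq\frac12\int_0^1
\Big(\|\dot Y\|_N^2+\kappa\,U_N(Y)\Big)\rd t .
\]
By eq.~\eqref{eq:def_GN}, $\mathcal A_N=G_{N,\eps}$ on $\adm_N(\mu_0,\mu_1)$.

\runin{Quantile functions}
Let $\mu$ be an atomless probability measure with distribution function $F$.
We call \emph{quantile function} of $\mu$ any $X:(0,1)\to\R$ such that
$F(X(\omega))=\omega$ for all $\omega$. Such functions exist since $F$ is
continuous, and they are exactly the strictly increasing functions with law
$\mu$.

\begin{lemma}\label{lem:energy}
\leavevmode
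\begin{enumerate}[nosep,label=(\arabic*)]
\item If $X$ is a quantile function of $\rho(x)\,\rd x$, then
$U(X)=\int\rho^3$.
\item If $X\in\cK$ and $|\theta|\le\frac12$, the vector
$S_\theta X\coloneqq\big(X((i+\theta)h)\big)_{i=1}^N$ satisfies
$U_N(S_\theta X)\le\lambda\,U(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
(1) We have $F'=\rho$ outside a Lebesgue-null set. The preimage of this set
under $X$ is null, since the law of $X$ has a density. Differentiating
$F(X(\omega))=\omega$ therefore gives $\rho(X)\,X'=1$ almost everywhere, and
$U(X)=\int_0^1\rho(X)^2=\int\rho^3$.

(2) Let $x=S_\theta X$ and $Q_i=((i+\theta)h,(i+1+\theta)h)$. By Jensen's
inequality,
\[
\Big(\frac{x_{i+1}-x_i}{h}+\eps\Big)^{-2}
\le\Big(\frac1h\int_{Q_i}X'\Big)^{-2}\le\frac1h\int_{Q_i}(X')^{-2}.
\]
Sum over $i$, and use $1/(Nh)\le\lambda$.
\end{proof}

By eq.~\eqref{eq:def_xi}, for $j\in\{0,1\}$ we can choose a quantile function
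$X_j$ of $\mu_j$ with $S_0X_j=\xi_j$. Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:boundary_energy}
U(X_j)\le M,\qquad U_N(\xi_j)\le\lambda M .
\end{equation}
Extend $X_j$ to $\R$ by its limits at $0$ and $1$, and set
\[
\Delta_j(\omega)\coloneqq X_j(\omega+2h)-X_j(\omega-2h),
\qquad r\coloneqq\max_j\|\Delta_j\| .
\]
Since $0\le\Delta_j\le D$ and $\int_\R\Delta_j=4h\,(X_j(1)-X_j(0))\le4hD$, we
have
\begin{equation}\label{eq:r}
r\le2D\sqrt h .
\end{equation}

\runin{Moving the endpoints}
The next lemma is stated for $(\cK,\|\cdot\|,U,\mathcal A)$. It holds for
$(\cK_N,\|\cdot\|_N,U_N,\mathcal A_N)$ with the same proof.

\begin{lemma}\label{lem:bridge}
Let $Y$ be a path, let $b_0,b_1\in\cK$, and let $\eta\in(0,\frac14]$. Assume
that $\|b_j-Y(j)\|\le\delta$ and $U(b_j),U(Y(j))\le L$ for $j\in\{0,1\}$.
Let $Z$ be the path from $b_0$ to $b_1$ that equals
$Y\big(\frac{t-\eta}{1-2\eta}\big)$ for $t\in[\eta,1-\eta]$ and is affine in
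time on $[0,\eta]$ and on $[1-\eta,1]$. Then
\[
\mathcal A(Z)\le(1+4\eta)\,\mathcal A(Y)+\frac{\delta^2}{\eta}+\kappa L\eta .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:bridge}]
The interval $[\eta,1-\eta]$ contributes at most
$\mathcal A(Y)/(1-2\eta)\le(1+4\eta)\mathcal A(Y)$. On the two other
intervals, of total length $2\eta$, we have $\|\dot Z\|\le\delta/\eta$, and
$U(Z)\le L$ by convexity.
\end{proof}

\subsection{Upper bound}\label{subsec:upper}

We first turn particles into an admissible trajectory.

\begin{proposition}\label{prop:upper}
For every $\eta\in(0,\frac14]$,
\[
J\le(1+4\eta)\,\lambda\,J_{N,\eps}+\frac{(r+\eps)^2}{\eta}
+\kappa\lambda^2M\eta .
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
\emph{Step 1: interpolation.}
For $w\in\R^N$, let $Ew$ be the function on $[0,1]$ that goes affinely from
$w_i$ to $w_{i+1}$ on $R_i\coloneqq[\frac{i-1}{N-1},\frac{i}{N-1}]$, for each
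$1\le i\le N-1$. Given $x\in\adm_N(\mu_0,\mu_1)$, define a path in $\cK$ by
\[
Y(t,\omega)\coloneqq(Ex(t))(\omega)+\eps\omega .
\]
Then $\dot Y=E\dot x$, and by convexity of the square,
\[
\|\dot Y\|^2\le\frac1{N-1}\sum_{i=1}^{N-1}\frac{\dot x_i^2+\dot x_{i+1}^2}{2}
\le\lambda\|\dot x\|_N^2 .
\]
The slope of $Y(t)$ on $R_i$ is
$(N-1)(x_{i+1}-x_i)+\eps\ge\frac{N-1}{N+1}\big(\frac{x_{i+1}-x_i}{h}+\eps\big)$,
so $U(Y(t))\le\lambda U_N(x(t))$ for every $t$. Hence
$\mathcal A(Y)\le\lambda G_{N,\eps}(x)$, and $U(Y(j))\le\lambda^2M$ for
$j\in\{0,1\}$ by eq.~\eqref{eq:boundary_energy}.

\smallskip\noindent
\emph{Step 2: endpoints.}
Let $\omega\in R_i$. Since $R_i\subset[(i-1)h,(i+2)h]$, the points $ih$ and
$(i+1)h$ are within $2h$ of $\omega$. As $E\xi_j(\omega)$ lies between
$X_j(ih)$ and $X_j((i+1)h)$, we get
$|E\xi_j(\omega)-X_j(\omega)|\le\Delta_j(\omega)$. Thus
$\|Y(j)-X_j\|\le r+\eps$, and Lemma~\ref{lem:bridge} gives a path $Z$ from
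$X_0$ to $X_1$ such that
\begin{equation}\label{eq:AZ}
\mathcal A(Z)\le(1+4\eta)\,\lambda\,G_{N,\eps}(x)+\frac{(r+\eps)^2}{\eta}
+\kappa\lambda^2M\eta .
\end{equation}
By construction, $\dot Z$ is a bounded Borel function of $(t,\omega)$.

\smallskip\noindent
\emph{Step 3: density and velocity.}
For $t\in(0,1)$, the function $Z(t)$ is a convex combination of nondecreasing
functions that gives positive weight to some $Y(s)$, whose slopes are at least
$\eps$. The distribution function $F_t$ of its law is therefore Lipschitz. So
this law has a density $\rho(t,\cdot)$, and $Z(t)$ is a quantile function for
it. Since $F_t(y)$ is Borel in $(t,y)$, the version
$\rho(t,y)=\limsup_n n\,(F_t(y+1/n)-F_t(y))$ is Borel too. Set
$v(t,y)\coloneqq\dot Z(t,F_t(y))$ if $0<F_t(y)<1$, and $v(t,y)\coloneqq0$
otherwise. Then $v$ is bounded and
\[
v(t,Z(t,\omega))=\dot Z(t,\omega).
\]
It follows that, for every $\phi\in C_c^\infty((0,1)\times\R)$,
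\[
\int_0^1\!\!\int_\R(\partial_t\phi+v\,\partial_y\phi)\,\rho\,\rd y\,\rd t
=\int_0^1\!\!\int_0^1\frac{\rd}{\rd t}\big[\phi(t,Z(t,\omega))\big]
\,\rd t\,\rd\omega=0 .
\]
Moreover $Z(t)\to X_j$ pointwise as $t\to j$, so
$(\rho,v)\in\adm(\mu_0,\mu_1)$. Finally, $\int\rho v^2\,\rd y=\|\dot Z(t)\|^2$,
and $\int\rho^3\,\rd y=U(Z(t))$ by Lemma~\ref{lem:energy}. Hence
$J\le G(\rho,v)=\mathcal A(Z)$, and we take the infimum over $x$ in
eq.~\eqref{eq:AZ}.
\end{proof}

\subsection{Lower bound}\label{subsec:lower}

We now turn an admissible trajectory into particles.

\begin{proposition}\label{prop:lower}
For every $\eta\in(0,\frac14]$,
\[
J_{N,\eps}\le(1+4\eta)\,\lambda\,J+\frac{\lambda r^2}{\eta}
+\kappa\lambda M\eta .
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $(\rho,v)\in\adm(\mu_0,\mu_1)$ with $G(\rho,v)<\infty$, and put
$m\coloneqq\rho v$. For $t\in(0,1)$, let $\mu_t\coloneqq\rho(t,x)\,\rd x$ and
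let $X_t$ be a quantile function of $\mu_t$. For $t\in[0,1]$, let $F_t$ be the
distribution function of $\mu_t$.

\smallskip\noindent
\emph{Step 1: integrating the continuity equation.}
We claim that there is a set $\cT\subset[0,1]$ of full measure, containing $0$
and $1$, such that for $t\in\cT$,
\begin{equation}\label{eq:F}
F_t(x)=f(t,x)\coloneqq F_0(x)-\int_0^tm(s,x)\,\rd s
\qquad\text{for almost every }x .
\end{equation}
Let $\varphi\in C_c^\infty(\R)$ and $\phi(x)\coloneqq\int_x^\infty\varphi$, so
that $\int\phi\,\rd\mu_t=\int\varphi F_t$. Since $\rho$ and $m$ are integrable,
a cutoff at infinity allows us to test the continuity equation against the
bounded function $\phi$. This shows that
$g(t)\coloneqq\int\varphi\,(F_t-f(t,\cdot))$ has zero distributional derivative
on $(0,1)$. Also $g(0)=0$, and $g$ is continuous at $0$ and $1$ by the last
condition of Definition~\ref{def:adm}. So $g$ vanishes almost everywhere and at
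$t=1$. Letting $\varphi$ range over a countable dense family proves the claim.

\smallskip\noindent
\emph{Step 2: averaging.}
For $1\le i\le N$, let $I_i\coloneqq((i-\frac12)h,(i+\frac12)h)$, and define
\[
(PX_t)_i\coloneqq\frac1h\int_{I_i}X_t(\omega)\,\rd\omega,
\qquad
w_i(t)\coloneqq\frac1h\int_\R\indi_{I_i}(F_t(x))\,m(t,x)\,\rd x .
\]
These are the mean position and the mean velocity in the slice
$\{F_t\in I_i\}$. The slices are disjoint and have $\mu_t$-mass $h$, so the
Cauchy--Schwarz inequality gives the first bound in
\begin{equation}\label{eq:avg}
\|w(t)\|_N^2\le\lambda\int_\R\rho v^2\,\rd x,
\qquad
U_N(PX_t)\le\lambda\,U(X_t).
\end{equation}
The second bound follows from Lemma~\ref{lem:energy} and the convexity of
$U_N$, since $PX_t=\int_{-1/2}^{1/2}S_\theta X_t\,\rd\theta$.

We check that $w$ is the velocity of $PX_t$. For fixed $t$ and all but
countably many $\omega$, we have $\{F_t>\omega\}=(X_t(\omega),\infty)$, and
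likewise at time $0$. For these $\omega$,
\[
X_t(\omega)-X_0(\omega)
=\int_\R\big(\indi\{F_0(x)>\omega\}-\indi\{F_t(x)>\omega\}\big)\,\rd x .
\]
Integrate over $\omega\in I_i$, where $X_t$ and $X_0$ are bounded. With
$\Psi_i(u)\coloneqq\int_0^u\indi_{I_i}$, we get for $t\in\cT$
\begin{align*}
h\,(PX_t-PX_0)_i
&=\int_\R\big(\Psi_i(f(0,x))-\Psi_i(f(t,x))\big)\,\rd x\\
&=\int_\R\int_0^t\indi_{I_i}(f(s,x))\,m(s,x)\,\rd s\,\rd x
=h\int_0^tw_i(s)\,\rd s .
\end{align*}
The first and last equalities use eq.~\eqref{eq:F} and Fubini's theorem. The
second is the change of variables formula for $f(\cdot,x)$, which is absolutely
continuous for almost every $x$.

Thus $y(t)\coloneqq PX_0+\int_0^tw$ coincides with $PX_t$ on $\cT$. Since $\cT$
is dense and $\cK_N$ is closed, $y$ is a path in $\cK_N$ from $PX_0$ to $PX_1$.
By eq.~\eqref{eq:avg} and Lemma~\ref{lem:energy},
$\mathcal A_N(y)\le\lambda\,G(\rho,v)$.

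\smallskip\noindent
\emph{Step 3: endpoints.}
For $j\in\{0,1\}$ and $\omega\in I_i$, both $(PX_j)_i$ and $\xi_{j,i}=X_j(ih)$
lie between $X_j(\omega-2h)$ and $X_j(\omega+2h)$. Therefore
\[
\|PX_j-\xi_j\|_N^2\le\frac1{Nh}\sum_{i=1}^N\int_{I_i}\Delta_j^2\le\lambda r^2 .
\]
By eqs.~\eqref{eq:boundary_energy} and~\eqref{eq:avg}, $U_N\le\lambda M$ at
$\xi_j$ and at $PX_j$. Lemma~\ref{lem:bridge} gives a path $z$ in $\cK_N$ from
$\xi_0$ to $\xi_1$ such that
\begin{equation}\label{eq:Az}
\mathcal A_N(z)\le(1+4\eta)\,\lambda\,G(\rho,v)+\frac{\lambda r^2}{\eta}
+\kappa\lambda M\eta .
\end{equation}

\smallskip\noindent
\emph{Step 4: continuous velocities.}
To meet (H3), we replace $z$ by its Bernstein polynomials
\[
z^{(n)}(t)\coloneqq\sum_{k=0}^np_{n,k}(t)\,z(k/n),
\qquad p_{n,k}(t)\coloneqq\binom nk t^k(1-t)^{n-k}.
\]
They have the same endpoints as $z$ and take values in $\cK_N$, so they belong
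to $\adm_N(\mu_0,\mu_1)$. They converge uniformly to $z$, and $U_N$ is bounded
and continuous on $\cK_N$, so $\int_0^1U_N(z^{(n)})\to\int_0^1U_N(z)$. Their
derivatives are
\[
\dot z^{(n)}(t)=\sum_{k=0}^{n-1}p_{n-1,k}(t)\;n\int_{k/n}^{(k+1)/n}\dot z .
\]
Since $\int_0^1p_{n-1,k}=1/n$, Jensen's inequality gives
$\int_0^1\|\dot z^{(n)}\|_N^2\le\int_0^1\|\dot z\|_N^2$. Hence
$J_{N,\eps}\le\mathcal A_N(z)$, and we take the infimum over $(\rho,v)$ in
eq.~\eqref{eq:Az}.
\end{proof}

\subsection{End of the proof}\label{subsec:end}

Below, $C$ denotes finite constants that depend only on $D$ and $M$. Moving
from $\xi_0$ to $\xi_1$ at constant velocity gives, by
eq.~\eqref{eq:boundary_energy} and convexity,
\[
J_{N,\eps}\le\tfrac12\big(D^2+\kappa\lambda M\big)\le C .
\]
Choose $\eta\coloneqq(\eps+N^{-1/2})/8\le\frac14$. Then $\lambda-1\le C\eta$,
and $r+\eps\le C\eta$ by eq.~\eqref{eq:r}. Proposition~\ref{prop:upper} yields
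$J\le J_{N,\eps}+C\eta$, and in particular $J\le C$.
Proposition~\ref{prop:lower} then yields $J_{N,\eps}\le J+C\eta$. This proves
eq.~\eqref{eq:rate}, and eq.~\eqref{eq:limit} follows by letting $N\to\infty$
and then $\eps\to0$. \qed

\subsection{Remark on the rate of convergence}\label{subsec:remark}

The exponent $1/2$ comes only from eq.~\eqref{eq:r}. Suppose in addition that
the support of each $\mu_j$ is an interval on which $1/\rho_j$ is integrable,
and let $K_j$ be this integral. Let $q_j\coloneqq1/\rho_j(X_j)$ on $(0,1)$, and
$q_j\coloneqq0$ elsewhere. Since $X_j$ has law $\mu_j$, we have
$X_j(b)-X_j(a)=\int_a^bq_j$ and $\int q_j^2=K_j$. The Cauchy--Schwarz
inequality then gives $\|\Delta_j\|\le4h\sqrt{K_j}$. Taking
$\eta=(\eps+N^{-1})/8$ in Section~\ref{subsec:end}, we obtain
\[
|J_{N,\eps}-J|\le C'\big(\eps+N^{-1}\big),
\]
where $C'$ depends only on $D$, $M$, $K_0$ and $K_1$. This covers semicircle
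boundary measures, for which an error of order $1/N$ is observed numerically
in~\cite[Appendix~B.2]{MM}. The same order is observed there for a measure with
disconnected support, where our argument gives only $N^{-1/2}$.

\end{document}
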